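# Complexity of twist knot complements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the least number of tetrahedra in an ideal triangulation of the complement of every twist knot whose crossing number is divisible by four and at least eight. This proves a conjecture of Ben Aribi, Guéritaud and Piguet-Nakazawa for one in four twist knots. The other cases remain open. We also determine, for the same knots, the size of a smallest one-vertex triangulation of the 3–sphere having the knot as an edge. Both results follow from a lower bound for a two-parameter family of two-bridge knots, obtained from the $\mathbb Z_2$–Thurston norm in cyclic covers and from the Alexander module.

## 1 Introduction

The **complexity** $c(M)$ of a cusped hyperbolic 3–manifold $M$ is the least number of tetrahedra in an ideal triangulation of $M$. Any triangulation gives an upper bound. Sharp lower bounds are rare, and for infinite families of cusped manifolds they come from two main sources.

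The first is hyperbolic volume. Ishikawa and Nemoto [4] use it to determine the complexity of the two-bridge link complements with continued fraction $[2,1,\dots,1,2]$, and Morgan and Spreer [10] give estimates for further two-bridge links. The second is the $\mathbb Z_2$–Thurston norm. It was applied to closed manifolds by Jaco, Rubinstein and Tillmann [6, 7], and it certifies minimal triangulations of once-punctured torus bundles [5] and of one further cusped family [16]. Neither of these two families contains infinitely many knots in $S^3$. See Thompson [17] for an account of how little is known about knot complements.

The simplest infinite family of hyperbolic knots is that of the twist knots. Let $K_n$ be the twist knot with $n$ half twists next to its clasp. It has $n+2$ crossings, and $K_2$ is the figure eight knot. Ben Aribi, Guéritaud and Piguet-Nakazawa triangulate $S^3\setminus K_n$ with $\lfloor (n+4)/2\rfloor$ tetrahedra and conjecture that this is optimal for all $n\ge3$ [2, Conjecture 3.3]. Basak, Saha and Trivedi [1] also conjecture minimality for their triangulations of these complements, and verify it against the census up to 17 crossings. Volume cannot decide the question: twist knots arise by filling the Whitehead link, so the volume bound never exceeds four. We prove

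**Theorem 13.** *If $n\ge 6$ and $n\equiv2 \pmod 4$, then*
$$c(S^3\setminus K_n)=\frac{n+4}{2}.$$

To our knowledge, this is the first infinite family of hyperbolic knots in $S^3$ of bounded volume whose complexity is known. We do not prove the conjecture for the other three residue classes of $n$; the obstacles are described in Section 5.3. For the knots of Theorem 13 we also prove the companion conjecture of [2] on triangulations of $S^3$ containing $K_n$ as an edge (Corollary 14).

Let $K(k,l)$ be the alternating two-bridge knot with Conway notation $C(2k,2l)$, so that $K_{2k}=K(k,1)$. The lower bound in Theorem 13 is a special case of

**Theorem 12.** *Let $k,l$ be odd positive integers with $kl>1$. Then*
$$c(S^3\setminus K(k,l))\ \ge\ k+l+1.$$

Every closed surface in a knot complement is null-homologous, so the norm gives no information directly. As in the treatment of torus bundles in [5], we pass to finite covers. There we estimate the norm with Heegaard Floer correction terms, following the approach of Ni and Wu [13] to branched covers of closed 3–braids. This yields the bound $k+l$.

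The last tetrahedron needs a different argument. We label the edges of the infinite cyclic cover by elements of the Alexander module. If there were only $k+l$ tetrahedra, the labels would make so many tetrahedra into parallelograms that the deck transformation would preserve a lattice. This is impossible, because the Alexander polynomial is not monic.

## 2 Background

Triangulations are allowed to have self-identifications. An ideal triangulation of a cusped hyperbolic 3–manifold has as many edges as tetrahedra. We write $\widehat N$ for the result of coning off each cusp of $N$.

### 2.1 The norm and canonical surfaces

Let $N$ be an orientable cusped hyperbolic 3–manifold. For a closed surface $S$, let $\chi_-(S)$ be the sum of $\max\{0,-\chi\}$ over its components. The **norm** $\|\alpha\|$ of $\alpha\in H_2(N;\mathbb Z_2)$ is the minimum of $\chi_-(S)$ over embedded representatives. A representative is **taut** if it has no sphere or torus components and $\chi(S)=-\|\alpha\|$. Components of taut surfaces are geometrically incompressible [5].

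By duality, $H_2(N;\mathbb Z_2)\cong H^1(\widehat N;\mathbb Z_2)$, so $\alpha$ assigns a parity to each edge of an ideal triangulation. The **canonical surface** $S_\alpha$ is the normal surface that meets each odd edge once and misses the even edges.

**Theorem 1** ([5, Theorem 1]). *Let $\mathcal T$ be an ideal triangulation of $N$, and let $H\le H_2(N;\mathbb Z_2)$ have rank two. Then*
$$|\mathcal T|\ \ge\sum_{0\ne\alpha\in H}\|\alpha\|.$$
*If equality holds, each of the three surfaces $S_\alpha$ is taut and meets every tetrahedron in a quadrilateral.*

### 2.2 Cyclic covers and edge labels

Fix odd positive integers $k,l$ and put $M=S^3\setminus K(k,l)$. This manifold is hyperbolic. Let $M_q$ be its $q$–fold cyclic cover, $M_\infty$ its infinite cyclic cover, and $t$ a generator of the deck group. Let $\Sigma_q$ be the $q$–fold cyclic branched cover of the knot. The Alexander module is
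$$A=H_1(M_\infty;\mathbb Z)\cong\mathbb Z[t^{\pm1}]\big/\big(kl\,t^2-(2kl+1)\,t+kl\big).$$
It is torsion-free of rank two. We call a subgroup of $A$ isomorphic to $\mathbb Z^2$ a **lattice**. We use two properties of $A$.

**(A1)** The group $A/2A\cong\mathbb Z_2[t]/(t^2+t+1)$ has four elements, and $t$ permutes the three non-zero ones cyclically.

**(A2)** If $kl>1$, then no lattice $\Lambda$ satisfies $t\Lambda=\Lambda$. Indeed, $t$ has trace $2+\frac1{kl}$ on $A\otimes\mathbb Q$.

Each of $M_q$ and $M_\infty$ has one cusp, and the longitude lifts to a null-homologous curve. Hence $H_1(\widehat M_\infty)=A$ and $H_1(\widehat M_q)=H_1(\Sigma_q)=A/(t^q-1)A$. If $3$ divides $q$, then (A1) gives
$$H_2(M_q;\mathbb Z_2)\ \cong\ H_2(\Sigma_q;\mathbb Z_2)\ \cong\ \operatorname{Hom}(A/2A,\mathbb Z_2),$$
where the first map is induced by inclusion. The deck group permutes the three non-zero classes transitively, so they have the same norm in $M_q$. The preimage of a non-zero class under $M_{jq}\to M_q$ corresponds to the same homomorphism, and so is non-zero.

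An ideal triangulation $\mathcal T$ of $M$ lifts to triangulations $\mathcal T_q$ and $\mathcal T_\infty$. An oriented edge $e$ of $\mathcal T_\infty$ is a loop in $\widehat M_\infty$, and thus has a **label** $[e]\in A$. Labels sum to zero around each face. So we can place the vertices of any one tetrahedron at points $x_0,\dots,x_3\in A$ such that its edge $ij$ has label $x_j-x_i$.

## 3 Complexity bounds from cyclic covers

### 3.1 Surfaces in double branched covers

We use two results on the correction terms $d(Y,\mathfrak s)$ of a rational homology sphere $Y$. For $\alpha\in H_2(Y;\mathbb Z_2)$, let $\eta(\alpha)\in H^2(Y;\mathbb Z)$ be the Bockstein of its Poincaré dual. The map $\eta$ is a bijection onto the elements of order at most two.

**Theorem 2** (Ni–Wu [12]; see also [8]). *If a closed, connected, non-orientable surface of genus $h$ in $Y$ represents $\alpha\neq0$, then for every $\mathfrak s\in\operatorname{Spin}^c(Y)$,*
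$$h\ \ge\ 2\,\big|d(Y,\mathfrak s+\eta(\alpha))-d(Y,\mathfrak s)\big|.$$

Let $G$ be a connected graph with oriented edge set $E$. Give $\mathbb Z^E$ the standard inner product, and let $C\subset\mathbb Z^E$ be the group of coboundaries of integer functions on the vertices. Let $C^*\subset C\otimes\mathbb R$ be its dual. A vector $\xi\in C^*$ is **characteristic** if $\langle\xi,v\rangle\equiv|v|^2 \pmod 2$ for all $v\in C$.

**Theorem 3** (Ozsváth–Szabó [14]; in this form in [3]). *Let $G$ be a Tait graph of a connected reduced alternating diagram, and let $Y$ be the double branched cover of the link. One can identify $H^2(Y;\mathbb Z)$ with $C^*/C$, and $\operatorname{Spin}^c(Y)$ with the characteristic vectors modulo $2C$, so that $x\in C^*$ acts by $\xi\mapsto\xi+2x$. For one of the orientations of $Y$,*
$$d(Y,[\xi])=\tfrac14\Big(\min_{v\in C}|\xi+2v|^2-\operatorname{rk}C\Big).$$

The next proof uses the observation, taken from Greene [3], that shortest characteristic vectors come from orientations of $G$.

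**Proposition 4.** *Let $G$ and $Y$ be as in Theorem 3. Let $B\ne\emptyset$ be the set of edges joining some set of vertices to its complement, and suppose that every vertex meets an even number of edges of $B$. Then there is a non-zero class in $H_2(Y;\mathbb Z_2)$ all of whose connected embedded representatives are non-orientable of genus at least $|B|/2$.*

*Proof.* There is $u\in C$ with entries $\pm1$ on $B$ and $0$ elsewhere. An Eulerian orientation of $B$ gives a vector $w$ of the same form that is orthogonal to $C$. Since $u\equiv w \pmod 2$, we have $u/2\in C^*$. Its class in $C^*/C$ has order two, and so equals $\eta(\alpha)$ for some $\alpha\ne0$. Representatives of $\alpha$ are non-orientable because $Y$ is a rational homology sphere.

Let $\pi$ be the orthogonal projection to $C\otimes\mathbb R$. If $o\in\{\pm1\}^E$, then $\pi(o)$ is characteristic. It is shortest in its class, since for $v\in C$,
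$$|\pi(o)+2v|^2-|\pi(o)|^2=|o+2v|^2-|o|^2\ge0 .$$
Let $r$ have entries $0$ on $B$ and $1$ elsewhere. Then $u+r$ and $w+r$ lie in $\{\pm1\}^E$, and their projections are $u+\pi(r)$ and $\pi(r)$. The corresponding $\operatorname{Spin}^c$ structures differ by $\eta(\alpha)$. Their correction terms differ by
$$\tfrac14\big(|u|^2+2\langle u,r\rangle\big)=\tfrac14|B|.$$
Now apply Theorem 2. ∎

### 3.2 Lower bound

Let $W_q$ be the following planar graph. It has a hub and rim vertices $v_j$, $j\in\mathbb Z_q$. Consecutive rim vertices are joined by $k$ parallel edges, and each $v_j$ is joined to the hub by a path of $l$ edges, called a **spoke**. By Mulazzani and Vesnin [11] (see also Peters [15]), $\Sigma_q$ is the double branched cover of the alternating link with Tait graph $W_q$.

**Proposition 5.** *For every $m\ge1$, each non-zero class in $H_2(M_{3m};\mathbb Z_2)$ has norm at least $m(k+l)$.*

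*Proof.* Let $\nu(m)$ be the common norm of the three classes. In $W_{3m}$, consider the spokes ending at the $v_j$ with $3\nmid j$. Let $X$ consist of the vertices on these spokes at an odd number of steps from the hub. As $l$ is odd, $X$ contains the rim vertices of these spokes.

The set $B$ of edges leaving $X$ consists of these $2m$ spokes and of all edges from $v_{3i}$ to $v_{3i\pm1}$. Thus $|B|=2m(k+l)$. In $B$, the hub has degree $2m$, the rim vertices have degree $2k$ or $k+1$, and all other vertices have degree $0$ or $2$. These numbers are even, so Proposition 4 provides a class $\alpha$.

Choose a surface in $M_{3m}$ that represents $\alpha$, realises its norm, and subject to this has the fewest components. The classes of its components are linearly independent, so there are at most two. After joining them by a tube if necessary, we have a connected surface of non-orientable genus at most $\nu(m)+4$. Therefore
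$$\nu(m)\ge m(k+l)-4.$$
Lifting surfaces shows that $\nu(jm)\le j\,\nu(m)$. Hence $j\,\nu(m)\ge jm(k+l)-4$ for all $j$, and we let $j$ tend to infinity. ∎

Since $|\mathcal T_{3m}|=3m|\mathcal T|$, Theorem 1 now gives

**Corollary 6.** *Every ideal triangulation $\mathcal T$ of $M$ has $|\mathcal T|\ge k+l$. If $|\mathcal T|=k+l$, then for every $m$ the three canonical surfaces in $\mathcal T_{3m}$ are taut and meet every tetrahedron in a quadrilateral.*

## 4 The bound $k+l$ is not attained

Until the statement of Theorem 12, assume that $|\mathcal T|=k+l$. Unless stated otherwise, edges, faces and tetrahedra belong to $\mathcal T_\infty$.

### 4.1 Double pairs

The **colour** of an edge is its label modulo $2A$. By Corollary 6, for each of the three non-zero homomorphisms $A/2A\to\mathbb Z_2$, the even edges of a tetrahedron form one opposite pair. These homomorphisms sum to zero, so no edge is odd for all three, and the three pairs are therefore distinct. It follows that no colour is zero, that opposite edges have the same colour, and that each face has one edge of each colour.

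In particular, the labels of the edges of a face $f$ generate a lattice $\Lambda(f)$. Those of a tetrahedron $\Delta$ generate a lattice $\Lambda(\Delta)$.

A **double pair** of $\Delta$ is a pair of opposite edges of $\Delta$ that are identified in $\mathcal T_\infty$. We then say that the resulting edge is **doubled** in $\Delta$. The disc in the next proof is the one used in [6, 7] to compress canonical surfaces.

**Lemma 7.** *Every edge is doubled in some tetrahedron.*

*Proof.* Suppose $e$ is not. Edges of a tetrahedron that are not opposite have different colours, so no tetrahedron contains $e$ twice. For large $m$, the same is true of the image of $e$ in $\mathcal T_{3m}$, which we also call $e$.

Let $S$ be the canonical surface in $\mathcal T_{3m}$ for which $e$ is even. Its quadrilaterals in the tetrahedra around $e$ form a tube about $e$. The core curve of this tube is simple, since these tetrahedra are distinct. It bounds an embedded disc $D$ that meets $S$ only in $\partial D$ and crosses $e$ once.

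As $S$ is taut, $\partial D$ bounds a disc in $S$. Together with $D$, this disc forms a sphere meeting $e$ exactly once. But the sphere bounds a ball, and both ends of $e$ lie outside it. ∎

Call a tetrahedron with two double pairs a **layer**.

**Lemma 8.** *Let $\Delta$ be a tetrahedron.*

1. *If two faces of $\Delta$ have the same lattice, this lattice is $\Lambda(\Delta)$.*
2. *If $\Delta$ has a double pair, all its faces have lattice $\Lambda(\Delta)$.*
3. *An edge doubled in $\Delta$ lies on every face of $\Delta$.*
4. *$\Delta$ has at most two double pairs. It is a layer if and only if two of its faces have the same three edges. The faces of a layer are distinct in $\mathcal T_\infty$ and form two such pairs.*

*Proof.* Two faces contain five of the six edges, and the label of the sixth is a combination of theirs. This proves (1). Each face contains one edge from each opposite pair, which proves (3).

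If $\Delta$ has a double pair, two opposite edges have equal labels up to sign. We may then place the vertices at $0,u,v,u+v$, with $u$ and $v$ linearly independent. Every face has lattice $\langle u,v\rangle$, which proves (2).

The diagonals of this parallelogram have labels $u+v\ne\pm(u-v)$, so they are distinct edges. Hence there are at most two double pairs. If there are two, they are the sides, and the two faces containing a given diagonal have the same three edges. These two faces are not identified with each other. Such an identification would preserve labels and so be a translation, whereas the triangles $\{0,u,u+v\}$ and $\{0,v,u+v\}$ are not translates. Faces containing different diagonals have different edges, so all four faces are distinct.

Conversely, suppose two faces of $\Delta$ have the same three edges. Comparing colours shows that the two edges of one face that are not shared with the other are identified with their opposite edges. So $\Delta$ is a layer. ∎

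### 4.2 Cuts

For a set $U$ of tetrahedra, let $\partial U$ be the set of faces with exactly one side in $U$. The dual graph of $\mathcal T_\infty$ is connected and has two ends. Call $U$ a **cut** if $|\partial U|=2$ and, for every tetrahedron $\Delta$, we have $t^j\Delta\in U$ for $j\ll0$ and $t^j\Delta\notin U$ for $j\gg0$.

**Lemma 9.** *If distinct faces $f,f'$ have the same three edges, then $\{f,f'\}=\partial U$ for a cut $U$.*

*Proof.* The two faces form a cycle modulo two. So the parity with which a closed dual path crosses them depends only on its class in $H_1(M_\infty;\mathbb Z_2)=A/2A$. By (A1), translating the path by a large power of $t^3$ preserves this class, and it makes the path miss both faces. The parity is therefore always even, and $\{f,f'\}=\partial U$ for some set $U$.

If $U$ and its complement are both infinite, one of them is a cut. So suppose that $U$ is finite. For suitable orientations, the integral boundary of $U$ is $f-f'$. The oriented boundaries of $f$ and $f'$ then consist of the same three oriented edges.

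Fix a basis of $A\otimes\mathbb Q$. To an oriented face with labels $x,y,z$ in cyclic order, assign $a=\det(x,y)$. This is twice the signed area of a plane triangle, so it vanishes on the boundary of each tetrahedron. Hence $a(f)=a(f')\neq0$. Reversing the cyclic order changes the sign of $a$, so the three edges occur in the same cyclic order in $f$ and in $f'$.

The corners of $f$ and $f'$ thus match up to form three disjoint simple closed curves in the cusp cross-section of $M_\infty$, which is an open annulus. These curves bound the finite union of cusp triangles belonging to $U$. So an even number of them are essential, and at least one is null-homotopic.

Consequently, $f$ and $f'$ have lifts $\tilde f,\tilde f'$ to the universal cover that share two edges. Their third edges are lifts of one oriented edge and have the same endpoints. An edge with non-zero label is not homotopic into the cusp, so its lifts join distinct cusps. No non-trivial deck transformation fixes two cusps. Hence the third edges coincide as well.

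Now $\tilde f$ and $\tilde f'$ form a cycle modulo two in the universal cover, and so they bound a non-empty set $Z$ of tetrahedra. Since $\pi_1(M)$ has one end, we may take $Z$ finite. Each vertex link is connected and infinite, so every vertex of a tetrahedron in $Z$ lies on $\tilde f\cup\tilde f'$. These two faces have only three vertices, whereas each tetrahedron has four distinct ones. This is a contradiction. ∎

**Lemma 10.** *Any two cuts are nested, and distinct cuts have no boundary face in common.*

*Proof.* A finite non-empty set $Z$ of tetrahedra has a positive even number of boundary faces. If there were just two, they would form a cycle modulo two and so have the same edges. By Lemma 9, $Z$ would be a cut or the complement of a cut, and hence infinite. Therefore $|\partial Z|\ge4$.

Let $U,U'$ be cuts. The sets $U\setminus U'$ and $U'\setminus U$ are finite. Counting the contribution of each face gives
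$$|\partial(U\setminus U')|+|\partial(U'\setminus U)|\ \le\ |\partial U|+|\partial U'|=4 .$$
So one of the two sets is empty. If $U\subsetneq U'$, the boundary of $U'\setminus U$ is the symmetric difference of $\partial U$ and $\partial U'$. It has at least four elements, so $\partial U$ and $\partial U'$ are disjoint. ∎

Suppose that layers exist. By Lemmas 8 and 9, a layer $L$ determines two cuts $U^-(L)$ and $U^+(L)=U^-(L)\sqcup\{L\}$. We call their boundary faces the **lower** and **upper** faces of $L$. By Lemma 10, inclusion of cuts orders the layers linearly, and $t$ preserves this order. Number them $L_j$, $j\in\mathbb Z$, so that $tL_j=L_{j+p}$ for some $p\ge1$. Put
$$R_j=U^-(L_{j+1})\setminus U^+(L_j).$$
The set $R_j$ is finite, possibly empty, and contains no layer. The sequence $\dots,L_j,R_j,L_{j+1},\dots$ partitions the tetrahedra.

**Lemma 11.** *If $\Lambda(L_j)\ne\Lambda(L_{j+1})$, then at least two tetrahedra of $R_j$ have no double pair.*

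*Proof.* Put $\Lambda=\Lambda(L_j)$. Let $V$ be the union of $U^+(L_j)$ with those tetrahedra of $R_j$ that have a double pair and lattice $\Lambda$. Then $|\partial V|$ is positive and even, since $V$ differs from a cut by a finite set.

By Lemma 8(2), every face in $\partial V$ has lattice $\Lambda$. It is therefore not a face of $L_{j+1}$, and the tetrahedron on its outer side lies in $R_j$. That tetrahedron has no double pair, for otherwise it would have lattice $\Lambda$ and belong to $V$.

So $R_j$ contains a tetrahedron $\Delta$ without a double pair. If it is the only one, then two of its faces have lattice $\Lambda$, and Lemma 8(1) gives $\Lambda(\Delta)=\Lambda(L_j)$. The same argument from the other side gives $\Lambda(\Delta)=\Lambda(L_{j+1})$, a contradiction. ∎

### 4.3 Counting edges

**Theorem 12.** *Let $k,l$ be odd positive integers with $kl>1$. Then $c(S^3\setminus K(k,l))\ge k+l+1$.*

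*Proof.* By Corollary 6, it suffices to exclude a triangulation $\mathcal T$ with $N=k+l$ tetrahedra. The action of $t$ on $\mathcal T_\infty$ then has $N$ orbits of tetrahedra and $N$ orbits of edges.

**Case 1: there are no layers.** Each tetrahedron has at most one double pair, and each edge is doubled by Lemma 7. Comparing orbits shows that every tetrahedron has a double pair. By Lemma 8(2), adjacent tetrahedra have the same lattice, and so all tetrahedra do. This lattice is invariant under $t$, contrary to (A2).

**Case 2: there are layers.** Assign each edge to the first member of the sequence $\dots,L_j,R_j,L_{j+1},\dots$ in which it is doubled. This is possible by Lemma 7, and because an edge lies in only finitely many tetrahedra. Write $n(\cdot)$ for the number of edges assigned to a member. Summing over one period gives
$$\sum_{j=1}^p\big(n(R_j)+n(L_{j+1})\big)\ =\ N\ =\ \sum_{j=1}^p\big(|R_j|+1\big).\tag{4.1}$$

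**Claim:** $n(R_j)+n(L_{j+1})\le|R_j|+1$, and the inequality is strict if $\Lambda(L_j)\ne\Lambda(L_{j+1})$.

**Proof of the claim:** The two upper faces of $L_j$ have the same three edges. Two of these are doubled in $L_j$. Call the third $w$. By Lemma 8(3), a tetrahedron glued to an upper face of $L_j$ can double only these three edges. So $w$ is the only edge that can be assigned on its account.

If $R_j$ is empty, then $L_{j+1}$ is glued to the upper faces of $L_j$. Hence $n(L_{j+1})\le1$, and the two layers have the same lattice.

Suppose $R_j$ is not empty. By Lemma 10, both upper faces of $L_j$ are glued to tetrahedra of $R_j$. These two tetrahedra are distinct by Lemma 8(4), since $R_j$ contains no layer. Together they account for at most one assigned edge, and each other tetrahedron of $R_j$ accounts for at most one. So $n(R_j)\le|R_j|-1$. If the lattices differ, Lemma 11 gives $n(R_j)\le|R_j|-2$. As $n(L_{j+1})\le2$, the claim follows.

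By (A2), $\Lambda(L_{p+1})=t\Lambda(L_1)\ne\Lambda(L_1)$. So the inequality in the claim is strict for some $j$ with $1\le j\le p$. This contradicts (4.1) and completes the proof. ∎

## 5 Examples

An **H-triangulation** of $(S^3,K)$ is a one-vertex triangulation of $S^3$ with a distinguished edge of knot type $K$. For every $n\ge2$, Ben Aribi, Guéritaud and Piguet-Nakazawa [2, Theorem 1.1] construct an ideal triangulation of $S^3\setminus K_n$ with $\lfloor(n+4)/2\rfloor$ tetrahedra, and an H-triangulation of $(S^3,K_n)$ with $\lfloor(n+6)/2\rfloor$ tetrahedra.

### 5.1 Twist knot complements

**Theorem 13.** *If $n\ge6$ and $n\equiv2\pmod4$, then $c(S^3\setminus K_n)=(n+4)/2$.*

*Proof.* Write $n=2k$, with $k\ge3$ odd. Theorem 12 with $l=1$ gives the lower bound $k+2=(n+4)/2$. The triangulation in [2] attains it. ∎

The twist knots with $8$, $12$ and $16$ crossings thus have complexities $5$, $7$ and $9$, in agreement with the census. Those with $20,24,28,\dots$ crossings have complexities $11,13,15,\dots$

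### 5.2 Twist knots as edges

**Corollary 14.** *If $n\ge6$ and $n\equiv2\pmod4$, then a smallest H-triangulation of $(S^3,K_n)$ has $(n+6)/2$ tetrahedra.*

*Proof.* An H-triangulation with $N$ tetrahedra is dual to a special spine of $S^3$ with $N$ true vertices. Delete the open 2–cell dual to the distinguished edge. What remains is an almost simple spine of the knot exterior. It has at most $N-1$ true vertices, since those on the boundary of the deleted cell are no longer true.

The exterior is irreducible, $\partial$–irreducible and anannular, so it has a special spine with no more true vertices [9, Theorem 2.2.4]. Dually, $S^3\setminus K_n$ has an ideal triangulation with at most $N-1$ tetrahedra. Theorem 13 gives $N\ge(n+6)/2$, and [2] gives equality. ∎

### 5.3 The figure eight knot and the remaining twist knots

The hypothesis $kl>1$ in Theorem 12 is necessary. The complement of the figure eight knot $K(1,1)$ has a triangulation with $k+l=2$ tetrahedra. In its infinite cyclic cover every tetrahedron is a layer, and the common lattice is $A$ itself.

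If $n\equiv0$ or $3\pmod4$, the Alexander polynomial of $K_n$ is a unit modulo two. Then $A/2A=0$, and no cyclic cover has a class to which Theorem 1 applies. If $n\equiv1\pmod4$, such classes exist, but the alternating description of the branched covers in Section 3.2 does not apply. We make no claim about the conjecture in these cases.

## References

[1] B. Basak, M. Saha and A. Trivedi. Topological insights and combinatorial frameworks for twist knot complements. arXiv:2610.39593, 2026.

[2] F. Ben Aribi, F. Guéritaud and E. Piguet-Nakazawa. Geometric triangulations and the Teichmüller TQFT volume conjecture for twist knots. *Quantum Topol.* 14, 2023. arXiv:1903.09480.

[3] J. E. Greene. Lattices, graphs, and Conway mutation. *Invent. Math.* 192:717–750, 2013.

[4] M. Ishikawa and K. Nemoto. Construction of spines of two-bridge link complements and upper bounds of their Matveev complexities. *Hiroshima Math. J.* 46:149–162, 2016.

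[5] W. Jaco, J. H. Rubinstein, J. Spreer and S. Tillmann. On minimal ideal triangulations of cusped hyperbolic 3-manifolds. *J. Topol.* 13:308–342, 2020.

[6] W. Jaco, J. H. Rubinstein and S. Tillmann. Minimal triangulations for an infinite family of lens spaces. *J. Topol.* 2:157–180, 2009.

[7] W. Jaco, J. H. Rubinstein and S. Tillmann. $\mathbb Z_2$-Thurston norm and complexity of 3-manifolds. *Math. Ann.* 356:1–22, 2013.

[8] A. S. Levine, D. Ruberman and S. Strle. Nonorientable surfaces in homology cobordisms. *Geom. Topol.* 19:439–494, 2015.

[9] S. Matveev. *Algorithmic topology and classification of 3-manifolds.* Second edition, Springer, 2007.

[10] J. Morgan and J. Spreer. On the complexity of 2-bridge link complements. arXiv:2406.09629, 2024.

[11] M. Mulazzani and A. Vesnin. The many faces of cyclic branched coverings of 2-bridge knots and links. *Atti Sem. Mat. Fis. Univ. Modena* 49 (suppl.):177–215, 2001.

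[12] Y. Ni and Z. Wu. Heegaard Floer correction terms and rational genus bounds. *Adv. Math.* 267:360–380, 2014.

[13] Y. Ni and Z. Wu. Correction terms, $\mathbb Z_2$-Thurston norm, and triangulations. *Topology Appl.* 194:409–426, 2015.

[14] P. Ozsváth and Z. Szabó. On the Heegaard Floer homology of branched double-covers. *Adv. Math.* 194:1–33, 2005.

[15] T. Peters. On L-spaces and non left-orderable 3-manifold groups. arXiv:0903.4495, 2009.

[16] J. H. Rubinstein, J. Spreer and S. Tillmann. A new family of minimal ideal triangulations of cusped hyperbolic 3-manifolds. arXiv:2112.01654, 2021.

[17] E. K. Thompson. Triangulations of the 'magic manifold' and families of census knots. arXiv:2503.06198, 2025.
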